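\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Embedding a dendriform dialgebra into a Rota-Baxter algebra of
triangular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\noindent\textbf{Abstract:} Using triangular $2\times 2$ matrices, we
give a short proof that a dendriform dialgebra over any field embeds
into its universal enveloping Rota-Baxter algebra of weight 0. Each of
the three defining identities is used once. Neither
Gr\"{o}bner-Shirshov bases nor the associativity of the sum of the two
operations is needed.

\section{Introduction}

Throughout, $F$ is a field of arbitrary characteristic. Let $D$ be an
$F$-space with bilinear operations $\prec$ and $\succ$, and write
$x*y$ for $x\prec y+x\succ y$. Following J.-L. Loday \cite{Lo}, we
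call $D$ a dendriform dialgebra if it satisfies the identities
\begin{eqnarray}
(x\prec y)\prec z&=&x\prec(y*z),\label{d1}\\
(x\succ y)\prec z&=&x\succ(y\prec z),\label{d2}\\
(x*y)\succ z&=&x\succ(y\succ z).\label{d3}
\end{eqnarray}

A Rota-Baxter algebra of weight 0 is an associative $F$-algebra, not
necessarily unital, with a linear operator $P$ satisfying the identity
\begin{equation}\label{rb}
P(u)P(v)=P\bigl(P(u)v+uP(v)\bigr).
\end{equation}

Choose a basis $X$ of $D$, and regard $D$ as the span of $X$ in the
free Rota-Baxter algebra $RB(X)$ of weight 0. The universal enveloping
Rota-Baxter algebra of $D$ of weight 0 is
\begin{equation}\label{u}
U(D)=RB\bigl(X\mid xP(y)=x\prec y,\ P(x)y=x\succ y,\ x,y\in X\bigr),
\end{equation}
where the right-hand sides of the relations are computed in $D$, see
\cite{EG}. The inclusion $D\subset RB(X)$ induces the canonical map
$j:D\rightarrow U(D)$.

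\medskip

M. Aguiar \cite{Ag} observed that the operations $u\prec v=uP(v)$ and
$u\succ v=P(u)v$ make any Rota-Baxter algebra of weight 0 a dendriform
dialgebra. The relations in (\ref{u}) say that $j$ is a homomorphism
for these operations. K. Ebrahimi-Fard and L. Guo \cite{EG} introduced
$U(D)$ and showed that $j$ is injective when $D$ is free. Y. Chen and
Q. Mo \cite{CM} proved injectivity for every $D$ in characteristic 0,
by means of the Composition-Diamond lemma of L.A. Bokut, Y. Chen and
X. Deng \cite{BCD}.

V. Gubarev and P. Kolesnikov \cite{GK} extended the result to all
fields and to other varieties of algebras. They take two copies
$D\oplus D'$ of $D$ and put
$$
xy=x*y,\quad xy'=(x\succ y)',\quad x'y=(x\prec y)',\quad x'y'=0,
$$
with $P(x')=x$ and $P(x)=0$. This double is the semidirect product of
the algebra $(D,*)$ and its bimodule $D'$, and in that form it is
implicit in the earlier work of K. Uchino \cite[Section 2]{Uc}. It
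gives the simplest previous proof that we know; see
\cite[Lemma 2.3]{Gu} for a recent use.

We give a simpler proof of the embedding theorem, which reads as
follows.

\begin{theorem}\label{t1}
For every dendriform dialgebra $D$ over a field $F$, the canonical map
$j:D\rightarrow U(D)$ is injective. Thus $D$ is, up to isomorphism, a
dendriform subdialgebra of its universal enveloping Rota-Baxter
algebra of weight 0.
\end{theorem}

The doubling proof is already short. Its main step is to show that the
new product is associative. For this one proves that $*$ is
associative, using (\ref{d1})--(\ref{d3}), and then uses all three
identities again to see that $D'$ is a bimodule. Our simplification is
to dispense with the algebra $(D,*)$. We put $D$ in the corner of a
triangular matrix and linear operators on the diagonal. The product is
then ordinary matrix multiplication, for which (\ref{d2}) alone is
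needed, and (\ref{d3}) and (\ref{d1}) are just the two diagonal entries
of (\ref{rb}).

The ingredients are known. The multiplication operators below appear
in \cite{BGN,Uc}, as actions of $(D,*)$. The idea of an operator that
sends a bimodule into the algebra acting on it, and kills that algebra,
is taken from \cite[Proposition 2.8]{Uc} and \cite{GK}. A triangular
version of this operator was used by A. Das \cite[Section 2]{Das} to
characterize a generalization of the Rota-Baxter systems of
T. Brzezi\'{n}ski \cite{Br}. What we add is the choice of the two
multiplication algebras of $D$ as the diagonal, and the resulting proof
of Theorem \ref{t1}. No result of these papers is assumed in the proof.

\section{Preliminaries}

We recall the usual triangular matrix algebra, see
\cite[Section 1]{Lam}. Let $A$ and $B$ be associative algebras and $M$
an $(A,B)$-bimodule, that is, a left $A$-module and right $B$-module
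with $(am)b=a(mb)$. The matrices
$$
\begin{pmatrix}a&m\\0&b\end{pmatrix},\qquad a\in A,\ m\in M,\ b\in B,
$$
form an associative algebra under matrix multiplication. Indeed, with
either bracketing, a product of three of them has diagonal entries
$a_1a_2a_3$, $b_1b_2b_3$ and corner entry
$a_1a_2m_3+a_1m_2b_3+m_1b_2b_3$.

We identify $m\in M$ with the matrix having corner entry $m$ and zero
diagonal. Every element is then uniquely of the form $d+m$, where $d$
is a diagonal matrix and $m\in M$.

\section{The proof of Theorem \ref{t1}}

For $x\in D$, define linear operators $L_x$ and $R_x$ on $D$ by
$$
L_xz=x\succ z,\qquad zR_x=z\prec x.
$$
The operators $R_x$ are written on the right, so that $R_xR_y$ means
first $R_x$, then $R_y$. Let $A$ and $B$ be the unital algebras of
operators generated by the $L_x$ and by the $R_x$, respectively. By
(\ref{d2}), the generators of $A$ commute with those of $B$, so $D$ is
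an $(A,B)$-bimodule. Put
$$
T=\begin{pmatrix}A&D\\0&B\end{pmatrix},\qquad
P\begin{pmatrix}a&x\\0&b\end{pmatrix}
=\begin{pmatrix}L_x&0\\0&R_x\end{pmatrix}.
$$

\begin{lemma}\label{l1}
$(T,P)$ is a Rota-Baxter algebra of weight 0, in which
\begin{equation}\label{c}
P(x)y=x\succ y,\qquad xP(y)=x\prec y\qquad (x,y\in D).
\end{equation}
\end{lemma}

\noindent\textbf{Proof.} Matrix multiplication gives $P(x)y=L_xy$ and
$xP(y)=xR_y$, which is (\ref{c}). Let $u=d+x$ and $v=e+y$, where $d,e$
are diagonal and $x,y\in D$. By (\ref{c}), $P(u)v+uP(v)$ is the sum of
$x*y$ and the diagonal matrix $P(x)e+dP(y)$. Hence (\ref{rb}) reads
$$
\begin{pmatrix}L_xL_y&0\\0&R_xR_y\end{pmatrix}
=\begin{pmatrix}L_{x*y}&0\\0&R_{x*y}\end{pmatrix}.
$$
The upper entries agree by (\ref{d3}) and the lower entries by
(\ref{d1}). $\hfill\blacksquare$

\medskip

\noindent\textbf{The proof of Theorem \ref{t1}:} Since $RB(X)$ is free,
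the inclusion $X\subset T$ extends to a homomorphism
$RB(X)\rightarrow T$ of Rota-Baxter algebras. By (\ref{c}), it respects
the relations in (\ref{u}), so it induces a homomorphism
$\varphi:U(D)\rightarrow T$. The composite $\varphi j$ is the inclusion
$D\subset T$. Therefore $j$ is injective. $\hfill\blacksquare$

\end{document}
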